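# GAUSSIAN TAIL DEPENDENCE FOR ARBITRARY CENTRAL LIMIT RANDOM FIELDS, WITH APPLICATION TO VERY LARGE SEARCH REGIONS

Claude

*Autonomous unpublished manuscript*

The $p$-value of the maximum of a field of test statistics depends on the marginal tails of the field and on the dependence between its values. For a normalized sum of $n$ independent skewed fields, the marginal tails cease to be Gaussian at thresholds of order $n^{1/6}$. We prove that the dependence stays Gaussian almost up to $n^{1/2}$. Threshold each of $d$ sums of bounded variables at the level whose saddlepoint score is $z$. The probability of an exceedance is then that of a Gaussian vector with the same covariance thresholded at $z$, with relative error $zn^{-1/2}$ times a power of $\log(dn)$. The covariance matrix is arbitrary, the marginals and the levels may differ, and no smoothness, stationarity or density is assumed. The error and the range are optimal up to logarithmic factors. The result extends to fields with exponential moments and polynomial bracketing entropy. For fields with finite range of dependence it gives the distribution of the maximum over regions of volume $\exp\{o(n/\log^{10}n)\}$, whereas the Gaussian approximation breaks down at volume $\exp(n^{1/3})$.

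*AMS subject classifications.* Primary 60F10, 60G60; secondary 60G15, 62E20, 62M40.

*Key words and phrases.* Saddlepoint approximation, copula, moderate deviations, high-dimensional central limit theorem, familywise error.

**1. Introduction.** Brain images, galaxy counts and the classification images of psychophysics are commonly analyzed by computing a test statistic at each location and declaring a signal wherever it is large. The threshold must allow for the search over locations, so one needs the upper tail of the maximum of a random field. For Gaussian fields this tail is well understood, through the expected Euler characteristic (EC) when the field is smooth [1, 24] and through Pickands-type formulas when it is rough [19]. Test statistics are seldom exactly Gaussian, however. Typically they are sums

$$Z(t)=\frac1{\sqrt n}\sum_{i=1}^nW_i(t),\qquad t\in T,\tag{1.1}$$

of independent fields, and the thresholds in use are high enough for skewness to matter.

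Rabinowitz and Siegmund [21] proposed exponential tilting as the remedy. Chamandy, Worsley, Taylor and Gosselin [3] (CWTG below) called (1.1) a Central Limit random field. They found that, for smooth stationary fields with densities, it suffices to tilt the exponential factor of the Gaussian EC densities, with relative error $O(u^2/\sqrt n)$ at thresholds $u=o(n^{1/4})$. They left open higher thresholds, nonstationary fields, and the passage from EC densities to the $p$-value. Kuriki and Matsubara [15] expanded the EC densities at fixed thresholds. The $p$-value itself was treated by Nardi, Siegmund and Yakir [18] for a class of smooth fields, and by Chan and Lai [4] for locally self-similar fields whose marginal tails are still Gaussian. All of this work relies on a specific local structure of the field.

A second line of work, begun by Chernozhukov, Chetverikov and Kato [6], assumes no such structure and bounds the absolute error of the Gaussian approximation to the maximum of $d$ sums. The rate $n^{-1/2}$, up to logarithms, is now known for arbitrary covariance [8, 16]; see also [2, 9, 12]. Relative errors are studied in [13, 14]. But for skewed summands no Gaussian approximation can have small relative error beyond $u=o(n^{1/6})$, or small absolute error beyond $\log d=o(n^{1/3})$. Both failures occur already for independent coordinates, by Cramér's theorem.

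We show that, in the upper tail, the failure lies in the one-dimensional marginals alone. Once they are tilted, the Gaussian answer is correct for every covariance structure.

1.1. *Tilted thresholds.* For a centred variable $S$ with cumulant generating function (cgf) $K$, and for $z>0$, put

$$u(z)=\inf_{\theta>0}\frac{K(\theta)+z^2/2}{\theta}.\tag{1.2}$$

This is nondecreasing in $z$, and Markov's inequality gives

$$\mathbb P\{S>u(z)\}\le e^{-z^2/2}.\tag{1.3}$$

At an interior minimizer $\theta$ we have $K'(\theta)=u$ and $I(u):=\theta u-K(\theta)=z^2/2$. Thus $z=\sqrt{2I(u)}$ is the signed root statistic of saddlepoint theory [17]. For a standard Normal variable, $u(z)=z$.

1.2. *A look ahead.* Let $Z$ be a sum of independent centred vectors in $\mathbb R^d$ whose entries are bounded by $\delta$, with $\operatorname{Var}Z_j=1$. In (1.1), $\delta$ is of order $n^{-1/2}$. Let $G$ be centred Gaussian with the same covariance. Our main result (Theorem 5) is that for all levels $z_1,\dots,z_d\ge1$,

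$$\frac{\mathbb P\{Z_j>u_j(z_j)\text{ for some }j\}}{\mathbb P\{G_j>z_j\text{ for some }j\}}=1+O\Big(\delta\,(z+\sqrt\Lambda)\,\Lambda^2\log\frac1\delta\Big)$$

whenever the error term is small. Here $z=\min_jz_j$, $\Lambda=\log(d/\delta)$, and the implied constant is universal. The same holds with exact marginal $p$-values in place of saddlepoint scores (Corollary 6). In other words, the upper tail of the copula of $Z$ is Gaussian, in relative error, far beyond the range of the central limit theorem.

Section 2 studies a Gaussian vector conditioned on a polyhedron. Section 3 uses this to replace a sum by a Gaussian vector with an exponentially small additive error. Section 4 combines that replacement with a change of measure to prove the main result and its version for fields (Theorem 7). Section 5 treats very large search regions (Theorem 8). Section 6 shows that the error cannot be improved beyond logarithms, and Section 7 returns to the examples of [3, 21].

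We write $\phi,\Phi,\Psi=1-\Phi$ for the standard Normal density, distribution function and tail. Inequalities between vectors are coordinatewise, so $x\not\le b$ means that $x_j>b_j$ for some $j$. A scalar added to a vector is added to each coordinate. The symbol $\preceq$ is the positive semidefinite order. Constants $c,C>0$ are universal unless stated otherwise.

**2. Gaussian measure on a polyhedron.** A *$D$-polyhedron* is a set defined by at most $D$ linear inequalities, weak or strict. Let $g$ be standard Gaussian in $\mathbb R^k$, with law $\gamma$. Fix a $D$-polyhedron $\mathcal P$ with $p=\gamma(\mathcal P)>0$. Write $\mathbb E_{\mathcal P}$ for expectation given $g\in\mathcal P$, and $m,\Gamma$ for the conditional mean and covariance.

The first lemma bounds the variance lost by conditioning. It is a relative version of the bound on the total convex influence of a polytope in [10], and it remains informative when $p$ is very small.

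LEMMA 1. *We have*

$$|m|^2+\operatorname{tr}(I-\Gamma)\le C\log(4D)\log(2/p).\tag{2.1}$$

PROOF. Up to a null set, $\mathcal P=\{x:\langle a_l,x-m\rangle\le\beta_l,\ l\le D\}$ with unit vectors $a_l$ and $\beta_l>0$. Put $\eta=1/(24\log4D)$. Let $\Pi$ be the nearest-point map onto the smaller polyhedron $m+(1-\eta)(\mathcal P-m)$, and let $v(x)=x-\Pi x$. Let $Q_x$ be the orthogonal projection onto the span of those $a_l$ whose constraints are active at $\Pi x$, and let $q(x)$ be its rank. The field $v$ is Lipschitz, monotone and piecewise affine. It satisfies $v=Q_xv$, and its derivative is $Q_x$ almost everywhere. Put $Y(x)=|Q_xx|^2+|m|^2$.

If $x\in\mathcal P$, then $x-\eta(x-m)$ lies in the smaller polyhedron, so $\langle v,v-\eta(x-m)\rangle\le0$. Hence $|v|\le\eta(|Q_xx|+|m|)$, and on $\mathcal P$

$$|\langle x,v\rangle|\le2\eta Y,\qquad|v|^2\le2\eta^2Y.\tag{2.2}$$

We derive three inequalities. First, on the $l$th facet of $\mathcal P$ we have $\langle v,a_l\rangle\ge\eta\beta_l=\eta\langle x-m,a_l\rangle$. The divergence theorem, applied to the Gaussian density times $v-\eta(x-m)$, therefore gives

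$$\eta\operatorname{tr}(I-\Gamma)\le\mathbb E_{\mathcal P}[q-\langle g,v\rangle]\le\mathbb E_{\mathcal P}q+2\eta\,\mathbb E_{\mathcal P}Y.\tag{2.3}$$

Second, the map $x\mapsto x+v(x)$ is injective and has Jacobian $2^{q}$. The image of $\mathcal P$ has Gaussian measure at most one, so

$$p\,\mathbb E_{\mathcal P}\exp\{q\log2-\langle g,v\rangle-|v|^2/2\}\le1.$$

By Jensen's inequality and (2.2),

$$(\log2)\,\mathbb E_{\mathcal P}q\le\log(1/p)+3\eta\,\mathbb E_{\mathcal P}Y.\tag{2.4}$$

Third, at most $D^r$ of the projections have rank $r$. Thus

$$\mathbb E\exp\{|Q_gg|^2/4-q\log4D\}\le\sum_{r\ge0}D^r2^{r/2}(4D)^{-r}\le2.$$

Apply Jensen's inequality given $g\in\mathcal P$ to this bound, and to $\mathbb Ee^{\langle m,g\rangle}=e^{|m|^2/2}$. We obtain $|m|^2\le2\log(1/p)$ and

$$\mathbb E_{\mathcal P}Y\le4\log(4D)\,\mathbb E_{\mathcal P}q+6\log(2/p).\tag{2.5}$$

Substituting (2.5) in (2.4) gives $(\log2-\frac12)\mathbb E_{\mathcal P}q\le2\log(2/p)$. Now (2.5) and (2.3) give (2.1). □

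LEMMA 2. *We have $\Gamma\preceq I$. If $\psi$ is bounded and measurable with $\mathbb E\psi(g_1)=\mathbb E[g_1\psi(g_1)]=0$, then*

$$\sum_{i=1}^k|\mathbb E_{\mathcal P}\psi(g_i)|\le C\|\psi\|_\infty\{|m|^2+\operatorname{tr}(I-\Gamma)\}.$$

PROOF. By Prékopa's theorem [20], the conditional density of $g_i$ is $\rho=\phi e^{-U}$ on an interval, with $U$ convex. Put $\tau(s)=\int_s^\infty(y-m_i)\rho(y)\,dy$. We use the known bound $\tau\le\rho$ (cf. [22]). To see it, note that $(\rho-\tau)'=-(U'+m_i)\rho$ changes sign at most once, from positive to negative, while $\tau$ vanishes at both ends of the interval. Since $\int\tau=\Gamma_{ii}$, we get $\Gamma_{ii}\le1$. Any unit vector may replace the $i$th axis here, so $\Gamma\preceq I$.

Let $\xi$ be standard Normal. The Stein equation $h'(s)-(s-m_i)h(s)=\psi(s)-\mathbb E\psi(\xi+m_i)$ has a solution with $|h'|\le4\|\psi\|_\infty$ ([5], Lemma 2.4). Hence

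$$|\mathbb E_{\mathcal P}\psi(g_i)-\mathbb E\psi(\xi+m_i)|=\Big|\int h'(\rho-\tau)\Big|\le4\|\psi\|_\infty(1-\Gamma_{ii}).$$

The function $y\mapsto\mathbb E\psi(\xi+y)$ and its derivative vanish at $0$, and its second derivative is at most $2\|\psi\|_\infty$ in modulus. So $|\mathbb E\psi(\xi+m_i)|\le\|\psi\|_\infty m_i^2$. Sum over $i$. □

We shall combine these lemmas with the elementary inequality

$$p\log(2/p)\le\lambda p+e^{-\lambda},\qquad p,\lambda\ge0.\tag{2.6}$$

**3. Replacing a sum by a Gaussian vector.** The next result implies a near root-$n$ Gaussian approximation on orthants, for which we claim no novelty [8, 16]. We need it for *differences* of orthants, with no lower bound on variances and with an exponentially small additive error, so we give a full proof. Choosing at random which summands to replace follows Deng and Zhang [11].

PROPOSITION 3. *Let $S$ be a finite sum of independent random vectors in $\mathbb R^d$, each within $\kappa$ of its mean in every coordinate, and let $\operatorname{Var}S_j\le\sigma^2$ for all $j$. Suppose that*

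$$\ell\ge\max\{1,\log(\sigma/\kappa)\},\qquad\Lambda\ge\ell+\log2d,\qquad0\le\eta\le1/(2\Lambda^2).$$

*Let $Y$ be Gaussian with mean $\mathbb ES$ and $(1-\eta)\operatorname{Cov}Y\preceq\operatorname{Cov}S\preceq(1+\eta)\operatorname{Cov}Y$. Then with $r=C\kappa\ell\Lambda^2$, for all $a,b\in\mathbb R^d$,*

$$\mathbb P\{S\le a,\ S\not\le b\}\le e^{C\eta\Lambda^2}\,\mathbb P\{Y\le a+r,\ Y\not\le b-r\}+Ce^{-\Lambda},\tag{3.1}$$

*and the same holds with $S$ and $Y$ interchanged.*

The proof occupies this section. We may take $S=\sum_iX_i$ with centred summands. Put

$$f(x)=\max\Big\{\max_j(x_j-a_j),\ -\max_j(x_j-b_j)\Big\}.$$

This function is 1-Lipschitz in the supremum norm. Also $\{x\le a,x\not\le b\}\subset\{f\le0\}$ and $\{f\le r\}\subset\{x\le a+2r,\,x\not\le b-2r\}$, so it suffices to compare the distribution functions of $f(S)$ and $f(Y)$.

Classify $x$ by the first index attaining each inner maximum, and by which outer term is larger. This partitions $\mathbb R^d$ into at most $2d^2$ *cells*. Each cell is a $(2d-1)$-polyhedron on which $f(x)=\pm x_j+\text{const}$ for some $j$.

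Call $S$ and $S'$ *$(r,e)$-close* if $\mathbb P\{f(S)\le s\}\le\mathbb P\{f(S')\le s+r\}+e$ for all $s$, and likewise with $S,S'$ interchanged. The parameters add along chains of such comparisons.

3.1. *A three-copy identity.* Let $X_i',X_i''$ be independent copies of $X_i$, and put

$$M_i=\frac{5X_i+2X_i'-X_i''}6,\qquad V_i=\frac{X_i-2X_i'+X_i''}6.$$

Then $M_i+V_i=X_i$ and $M_i-V_i=(2X_i+2X_i'-X_i'')/3$. Moreover

$$M_i+3V_i=\frac{4X_i-2X_i'+X_i''}3\quad\text{and}\quad M_i-3V_i=\frac{X_i+4X_i'-2X_i''}3$$

have the same law. Define signed measures $\pi_\pm$ on $\mathbb R$ by $\int q\,d\pi_\pm=q(\pm1)\pm\{q(-3)-q(3)\}/6$. For bounded measurable $F$ it follows that

$$\mathbb EF(M_i\pm V_i)=\mathbb E\int F(M_i+sV_i)\,\pi_\pm(ds).\tag{3.2}$$

Both measures have moments $1,0,1$ of orders $0,1,2$.

Fix a sign and put $w(s)=\pi_\pm((-\infty,s])-\Phi(s)$ and $\psi=w/\phi$. Then $\psi$ is bounded. For standard Normal $\xi$ and locally Lipschitz $q$ with $q'$ of polynomial growth, integration by parts gives

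$$\mathbb Eq(\xi)-\int q\,d\pi_\pm=\int q'w=\mathbb E[q'(\xi)\psi(\xi)].\tag{3.3}$$

Taking $q(s)=s$ and $q(s)=s^2$ shows that $\psi$ satisfies the conditions of Lemma 2.

3.2. *Interpolation.* Let $g_i$ be standard Normal and $B_i$ Bernoulli with mean $t$, all independent, and put

$$S_t=\sum_i\big[M_i+\{B_ig_i\pm(1-B_i)\}V_i\big].$$

According to the sign, $S_0$ is either $S$ or $S^*=\sum_i(2X_i+2X_i'-X_i'')/3$. The endpoint $S_1$ is the same for both signs.

Let $h$ equal $1$ on $(-\infty,0]$ and $0$ on $[\kappa,\infty)$, and be linear in between. Put $H(t,u)=\mathbb Eh(f(S_t)-u)$. This is a polynomial in $t$ whose coefficients are Lipschitz in $u$. Outside a countable set of $u$,

$$\partial_uH=\kappa^{-1}\,\mathbb P\{u<f(S_t)\le u+\kappa\}.$$

Differentiating in $t$ changes one summand at a time. Apply (3.2) and (3.3) along the line through $M_i$ in the direction $V_i$, and use $\mathbb P\{B_i=1\}=t$. This gives

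$$\partial_tH=\frac1t\,\mathbb E\sum_{i:B_i=1}\psi(g_i)\,h'(f(S_t)-u)\,\partial_{V_i}f(S_t).\tag{3.4}$$

Here $h'=-\kappa^{-1}\mathbb 1_{(0,\kappa]}$, and $\partial_{V_i}f=\pm V_{ij}$ on a cell where $f=\pm x_j+\text{const}$.

Condition on all the $B_i,M_i,V_i$. Then $S_t$ is an affine function of the Gaussian vector $(g_i)_{i:B_i=1}$. The event $\{u<f(S_t)\le u+\kappa\}$ is a disjoint union of at most $2d^2$ sets, each a $(2d+1)$-polyhedron in that vector. Let $p_c$ be their conditional probabilities. On each of them, $\partial_{V_i}f(S_t)$ is a constant of modulus at most $\kappa$. Lemmas 1 and 2, followed by (2.6) with $\lambda=5\Lambda$, yield

$$|\partial_tH|\le\frac{C\Lambda}t\,\mathbb E\sum_cp_c\log\frac2{p_c}\le\frac{C_1\kappa\Lambda^2}t\,\partial_uH+\frac{Ce^{-2\Lambda}}t.\tag{3.5}$$

Put $t_0=e^{-2\ell}$. Integrate (3.5) over $[t_0,1]$ along the two curves $u(t)=u\pm C_1\kappa\Lambda^2\log(t/t_0)$, each of which meets the exceptional set only countably often. We find that $S_{t_0}$ and $S_1$ are $(C\kappa\ell\Lambda^2,Ce^{-\Lambda})$-close.

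It remains to compare $S_{t_0}$ with $S_0$. Each coordinate of $S_{t_0}-S_0=\sum_iB_i(g_i\mp1)V_i$ is a sum of independent centred variables. For $k\ge2$, their $k$th absolute moments add up to at most $t_0\sigma^2\kappa^{k-2}C^kk!\le(C\kappa)^kk!$. By Bernstein's inequality, $\|S_{t_0}-S_0\|_\infty\le C\kappa\Lambda$ outside an event of probability $2de^{-2\Lambda}\le e^{-\Lambda}$.

Using both signs, we conclude that $S$ and $S^*$ are $(C\kappa\ell\Lambda^2,Ce^{-\Lambda})$-close.

3.3. *Iteration.* The vector $S^*$ has the covariance of $S$, and it is a sum of independent centred vectors bounded by $2\kappa/3$. Repeat the argument, using at step $k$ the parameters $(2/3)^k\kappa$, $\ell+k$ and $\Lambda+k$. The shifts add up to at most $C\kappa\ell\Lambda^2$ and the errors to at most $Ce^{-\Lambda}$. By Lindeberg's theorem the iterates converge in law to $N(0,\operatorname{Cov}S)$. Since $f$ is continuous, this proves the proposition when $\eta=0$.

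3.4. *Changing the covariance.* Let $Y_\tau$ be centred Gaussian with covariance $\Sigma_\tau=(1-\tau)\operatorname{Cov}Y+\tau\operatorname{Cov}S$. These matrices have a common range, on which we work. The matrix $A=\Sigma_\tau^{-1/2}(\operatorname{Cov}S-\operatorname{Cov}Y)\Sigma_\tau^{-1/2}$ has norm at most $2\eta$.

Let $p(\tau)$ be the probability that $Y_\tau$ lies in a given $2d$-polyhedron. Let $m,\Gamma$ be the conditional mean and covariance of $\Sigma_\tau^{-1/2}Y_\tau$. Differentiating the density, and using $\Gamma\preceq I$ and Lemma 1, we get

$$|p'|=\tfrac12p\,\big|m^{\top}Am-\operatorname{tr}\{A(I-\Gamma)\}\big|\le C\eta\Lambda\,p\log(2/p).$$

Sum over the at most $2d^2$ polyhedra that make up $\{f\le s\}$, and apply (2.6) with $\lambda=5\Lambda$. Then $P(\tau)=\mathbb P\{f(Y_\tau)\le s\}$ satisfies $|P'|\le C\eta\Lambda^2P+Ce^{-\Lambda}$. Gronwall's inequality, in either direction, completes the proof of Proposition 3. □

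**4. Tilted $p$-values.** Let $X_1,\dots,X_n$ be independent centred vectors in $\mathbb R^d$, and suppose that

$$Z=\sum_iX_i,\qquad\operatorname{Var}Z_j=1,\qquad|X_{ij}|\le\delta\le1/e.\tag{4.1}$$

Let $\Sigma=\operatorname{Cov}Z$ and $G\sim N(0,\Sigma)$. Let $u_j(\cdot)$ be the threshold (1.2) of $Z_j$. Given levels $z_1,\dots,z_d\ge1$, put

$$z=\min_jz_j,\qquad\ell=\log(1/\delta),\qquad\Lambda=\log(d/\delta),\qquad b=\sqrt{z^2+4\Lambda},$$

$$\mathsf p(s)=\mathbb P\{G_j>z_j+s\text{ for some }j\}.$$

4.1. *Preliminary calculations.* Assume that $\delta z\le1$. Call a quantity *negligible* if it is at most $C\delta^2e^{-z^2/2}$. Since $\mathsf p(0)\ge\Psi(z)\ge c\delta e^{-z^2/2}$, a negligible quantity is $O(\delta\,\mathsf p(0))$. In particular $de^{-b^2/2}$ is negligible.

The next lemma is a relative form of Gaussian anti-concentration, proved by the monotonicity argument of [7].

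LEMMA 4. *If $|s|b\le1$, then $\mathsf p(s)=\mathsf p(0)\{1+O(|s|b+\delta)\}$.*

PROOF. Let $0\le s\le1$ and $s'\in\mathbb R$. Let $J$ be the first index maximizing $G_j-z_j$. Translation by $s\Sigma e_j$ raises $G_j$ by $s$ and every other coordinate by at most $s$. It therefore maps $\{J=j,\ z_j+s'-s<G_j\le b\}$ into $\{J=j,\ z_j+s'<G_j\le b+s\}$. The translated law has density $e^{sG_j-s^2/2}$, which is at most $e^{2sb}$ on the latter set. Summing over $j$ gives

$$\mathsf p(s'-s)\le e^{2sb}\,\mathsf p(s')+d\Psi(b).$$

Take $s'=0$ and $s'=s$, and use the monotonicity of $\mathsf p$. □

Let $K(v)=\log\mathbb Ee^{\langle v,Z\rangle}$. Tilting by $v$ multiplies the law of $X_i$ by a density between $e^{-2\delta\|v\|_1}$ and $e^{2\delta\|v\|_1}$. A variance is a minimum of mean squared deviations, so

$$e^{-2\delta\|v\|_1}\,\Sigma\preceq\nabla^2K(v)\preceq e^{2\delta\|v\|_1}\,\Sigma.\tag{4.2}$$

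Write $K_j(\theta)=K(\theta e_j)$, and note that $\theta K_j'(\theta)-K_j(\theta)=\int_0^\theta sK_j''(s)\,ds$. If $\delta z_j\le c$, the infimum defining $u_j=u_j(z_j)$ is thus attained at a point $\theta_j$, with

$$u_j=K_j'(\theta_j),\qquad\theta_ju_j-K_j(\theta_j)=z_j^2/2,\qquad\theta_j,\,u_j=z_j\{1+O(\delta z_j)\}.\tag{4.3}$$

4.2. *Finitely many tests.*

THEOREM 5. *Assume (4.1), and let $z_1,\dots,z_d\ge1$. If*

$$\varepsilon:=\delta\,(z+\sqrt\Lambda)\,\Lambda^2\log(1/\delta)\le c,$$

*then*

$$\left|\frac{\mathbb P\{Z_j>u_j(z_j)\text{ for some }j\}}{\mathbb P\{G_j>z_j\text{ for some }j\}}-1\right|\le C\varepsilon.\tag{4.4}$$

REMARK. The constants do not depend on $n$, $d$, $\Sigma$ or the laws of the summands. The matrix $\Sigma$ may be singular, and correlations may be arbitrarily close to one.

PROOF. By (1.3), deleting the coordinates with $z_j>b$ changes both probabilities negligibly. We keep the original value of $\Lambda$, and assume from now on that $z\le z_j\le b$ for all $j$. Let $P$ denote the numerator in (4.4).

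Suppose first that $z\le\sqrt\Lambda$. Then $|u_j-z_j|\le C\delta\Lambda$ by (4.3). Apply Proposition 3 to $Z$ with $\eta=0$, with $3\Lambda$ in place of $\Lambda$, and with $a\to\infty$. The additive error $Ce^{-3\Lambda}$ is negligible. Up to negligible terms, $P$ thus lies between $\mathsf p(s)$ and $\mathsf p(-s)$, where $s=C\delta\ell\Lambda^2$. Lemma 4 gives (4.4).

Now suppose that $z>\sqrt\Lambda$. Then $z_j\in[z,3z]$ and $\theta_j\in[z/2,4z]$.

*Step 1: Change of measure.* Put

$$\xi_k=\theta_k(Z_k-u_k),\qquad F_s(x)=\frac{\mathbb 1\{\max_kx_k>s\}}{\sum_ke^{x_k}}\le e^{-s}.$$

By (4.3), $e^{\xi_j+z_j^2/2}$ is the density of the law $\mathbb P_j$ obtained by tilting in the direction $\theta_je_j$. As in Siegmund and Yakir [23],

$$\mathbb P\{\max_k\xi_k>s\}=\sum_je^{-z_j^2/2}\,\mathbb E_jF_s(\xi).\tag{4.5}$$

The same identity for $G$ reads

$$\mathbb P\{\max_kz_k(G_k-z_k)>s\}=\sum_je^{-z_j^2/2}\,\mathbb EF_s(\zeta^j),\qquad\zeta^j_k=z_kG_k+z_jz_k\Sigma_{jk}-z_k^2.\tag{4.6}$$

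We compare the two sums term by term. Fix $j$, put $c_j=z_j/\theta_j=1+O(\delta z)$, and define a Gaussian vector $Y$ by

$$Y_k=\mathbb E_j\xi_k+c_j\theta_kG_k.$$

*Step 2: From $\xi$ to $Y$.* Under $\mathbb P_j$, the vector $\xi$ is a sum of independent vectors. By (4.2), Proposition 3 applies to $\xi$ and $Y$ with $\kappa=8\delta z$, $\sigma=8z$, $\eta=C\delta z$, and $3\Lambda$ in place of $\Lambda$. Both $r$ and $\eta\Lambda^2$ are at most $C\varepsilon$.

To use the proposition, we write $F_s$ as a mixture. Let $E_1,\dots,E_d$ be independent standard exponential variables. Let $\mu$ be the image of $dw\otimes\mathbb P$ under $w\mapsto(\log(E_k/w))_k$, for $w>0$. Then

$$\mu\{a:x\le a\}=\int_0^\infty e^{-w\sum_ke^{x_k}}\,dw=\frac1{\sum_ke^{x_k}},\qquad\mu\{a:a\not\le s\}\le de^{-s}.$$

Hence $F_s(x)=\int_{\{a\not\le s\}}\mathbb 1\{x\le a,\ x\not\le s\}\,\mu(da)$. Also $\mu\{a:x\le a+r\}=e^r/\sum_ke^{x_k}$. Integrating (3.1) gives, for $|s|\le1$,

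$$\mathbb E_jF_s(\xi)\le e^{C\varepsilon}\,\mathbb EF_{s-C\varepsilon}(Y)+Cde^{-3\Lambda},\tag{4.7}$$

and the same with $\xi$ and $Y$ interchanged.

*Step 3: From $Y$ to $\zeta^j$.* This is where the choice of thresholds produces a cancellation. Put $\|v\|^2=v^\top\Sigma v$, $v_k=\theta_ke_k$ and $D_k=\|v_k-v_j\|$. By (4.3), Taylor's formula and (4.2),

$$\begin{aligned}\mathbb E_j\xi_k&=\frac{z_j^2-z_k^2}2-\{K(v_k)-K(v_j)-\langle v_k-v_j,\nabla K(v_j)\rangle\}\\&=\frac{z_j^2-z_k^2}2-\frac{D_k^2}2\{1+O(\delta z)\}.\end{aligned}\tag{4.8}$$

On the other hand,

$$\mathbb E\zeta^j_k=\frac{z_j^2-z_k^2}2-\frac12\|z_ke_k-z_je_j\|^2.\tag{4.9}$$

We claim that

$$|z_k-c_j\theta_k|\le C\delta z\,D_k.\tag{4.10}$$

Let $R(v)=2\{\langle v,\nabla K(v)\rangle-K(v)\}-\|v\|^2$, so that $R(v_k)=z_k^2-\theta_k^2$. Its gradient is $2\{\nabla^2K(v)-\Sigma\}v$. On the segment from $v_j$ to $v_k$ we have $\|v\|\le\|v\|_1\le4z$, so (4.2) gives $|R(v_k)-R(v_j)|\le C\delta z^2D_k$. Moreover $|\theta_k-\theta_j|=\big|\|v_k\|-\|v_j\|\big|\le D_k$. Therefore

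$$z_k^2-c_j^2\theta_k^2=R(v_k)-R(v_j)-(c_j^2-1)(\theta_k^2-\theta_j^2)=O(\delta z^2D_k).$$

Division by $z_k+c_j\theta_k\ge z$ proves (4.10).

Since $z_ke_k-z_je_j=c_j(v_k-v_j)+(z_k-c_j\theta_k)e_k$, the norm in (4.9) equals $D_k\{1+O(\delta z)\}$. Combining (4.8)–(4.10), we obtain

$$|Y_k-\zeta_k^j|\le C\delta z\,(D_k^2+D_k|G_k|),\qquad Y_j=\zeta^j_j.\tag{4.11}$$

Outside an event of probability $4de^{-3\Lambda}$, we have $|G_k|\le\sqrt{6\Lambda}$ and $|\theta_kG_k-\theta_jG_j|\le\sqrt{6\Lambda}\,D_k$ for every $k$. Work off that event, and distinguish two cases.

- If $D_k\le30\sqrt\Lambda$, then $|Y_k-\zeta^j_k|\le C\delta z\Lambda$ by (4.11).
- If $D_k>30\sqrt\Lambda$, then by (4.8) and (4.11) both $Y_k-Y_j$ and $\zeta_k^j-\zeta_j^j$ are at most $2\Lambda-D_k^2/4+6\sqrt\Lambda D_k\le-3\Lambda$.

Indices of the second kind attain neither maximum. Their total contribution to either sum of exponentials is at most $de^{-3\Lambda}\le\delta$ times the $j$th term. So the maxima of $Y$ and $\zeta^j$ differ by at most $C\delta z\Lambda$, and so do the logarithms of the two sums. Since $F_s\le e^{-s}$, it follows that for $|s|\le1$,

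$$\mathbb EF_s(Y)\le e^{C\varepsilon}\,\mathbb EF_{s-C\varepsilon}(\zeta^j)+Cde^{-3\Lambda},\tag{4.12}$$

and the same with $Y$ and $\zeta^j$ interchanged.

*Step 4: Summation.* Multiply (4.7) and (4.12) by $e^{-z_j^2/2}$ and sum over $j$. The additive errors total at most $Cd^2e^{-3\Lambda}e^{-z^2/2}$, which is negligible. By (4.5) and (4.6), up to negligible terms,

$$e^{-C\varepsilon}\,\mathsf p(C\varepsilon/z)\le P\le e^{C\varepsilon}\,\mathsf p(-C\varepsilon/z).$$

As $b\le3z$, Lemma 4 completes the proof. □

The saddlepoint scores can be replaced by exact ones. The result is then a statement about copulas.

COROLLARY 6. *Assume (4.1). Let $y\in\mathbb R^d$, and define $z_j$ by $\Psi(z_j)=\mathbb P\{Z_j>y_j\}$. If $z=\min_jz_j\ge2$ and $\varepsilon\le c$, then*

$$\mathbb P\{Z_j>y_j\text{ for some }j\}=\mathbb P\{G_j>z_j\text{ for some }j\}\,\{1+O(\varepsilon)\}.$$

PROOF. We may again assume that all $z_j\le b$. For $1\le x\le c/\delta$, tilt $Z_j$ so that its mean is $u_j(x)$. The tilting parameter $\theta$ and the tilted standard deviation $\tau$ satisfy $\theta\tau=x\{1+O(\delta x)\}$. The Berry–Esseen theorem under the tilted law gives Cramér's classical estimate

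$$\mathbb P\{Z_j>u_j(x)\}=e^{-x^2/2}\{e^{\theta^2\tau^2/2}\Psi(\theta\tau)+O(\delta)\}=\Psi(x)\{1+O(\delta x)\}.$$

Since $\Psi(x+s)\le e^{-sx}\Psi(x)$ for $s\ge0$, it follows that $u_j(z_j-C\delta)<y_j<u_j(z_j+C\delta)$. Apply Theorem 5 to these two sets of levels, and then Lemma 4. □

4.3. *Random fields.* Return to (1.1), with $W_i$ independent copies of a centred field $W$ of unit variance. The law of $W$ may depend on $n$. We take $T$ countable, which covers separable fields. Let $G$ be the centred Gaussian field with the covariance of $W$, and let $u_t(\cdot)$ be the threshold (1.2) of $Z(t)$. Our only assumption is a bracketing condition, with constants $B$ and $V$.

(B) For each $\epsilon\in(0,1)$ there are at most $(n/\epsilon)^V$ pairs $L\le U$ of random variables, defined together with $W$, such that

$$\mathbb E(U-L)^2\le\epsilon^2,\qquad\mathbb Ee^{|L|/B}\le2,\qquad\mathbb Ee^{|U|/B}\le2,$$

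and each $W(t)$ satisfies $L\le W(t)\le U$ for one of the pairs.

Condition (B) holds for a Hölder continuous field of any exponent on a bounded subset of $\mathbb R^N$, provided its supremum and its Hölder constant have an exponential moment. It also holds for discontinuous fields such as standardized counts in a moving window.

THEOREM 7. *Assume (B). There are constants $c,C$, depending only on $B$ and $V$, such that for $n\ge3$ and $2\le z\le c\sqrt n/\log^5n$,*

$$\left|\frac{\mathbb P\{Z(t)>u_t(z)\text{ for some }t\in T\}}{\mathbb P\{\sup_TG>z\}}-1\right|\le C\,\frac{z\log^5n}{\sqrt n}.\tag{4.13}$$

PROOF. Constants now depend on $B$ and $V$, and we may assume that $n$ is large. Take brackets $(L_k,U_k)$, $k\le d\le n^{11V}$, with $\epsilon=n^{-10}$. Partition $T$ into corresponding sets $T_k$, discard the empty ones, and choose $t_k\in T_k$. Let $\mathcal E=\max_k\max(|L_k|,|U_k|)$. Choose $\tau=C\log n$ so that $\mathbb P\{\mathcal E>\tau\}\le n^{-22V-40}$. For $Y=L_k$ or $U_k$, let $\hat Y$ be $Y\mathbb 1\{\mathcal E\le\tau\}$ standardized to mean zero and variance one. For any variable $Y$, write $Z^Y=n^{-1/2}\sum_iY_i$ for the normalized sum of its copies.

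The variables $L_k,U_k,\hat L_k,\hat U_k$ and $W(t)$, $t\in T_k$, lie within $Cn^{-10}$ of one another in $L^2$, and they have bounded exponential moments. By the Cauchy–Schwarz inequality, the cgf's of their normalized sums differ by at most $C\theta n^{-9}$ for $0\le\theta\le c\sqrt n$. For the standardized variables, these cgf's have second derivatives in $[1/2,2]$ on that range. So their thresholds (1.2) are attained at some $\theta\in[z/2,2z]$, differ by at most $Cn^{-9}$, and have derivative $z/\theta\ge1/2$ in $z$.

Let $A$ be the event in the numerator of (4.13), and put

$$A^+=\bigcup_k\{Z^{\hat U_k}>u_{\hat U_k}(z-n^{-8})\},\qquad A^-=\bigcup_k\{Z^{\hat L_k}>u_{\hat L_k}(z+n^{-8})\}.$$

By the preceding estimates, $A^-\subset A\subset A^+$ on the event $\mathcal G=\{\mathcal E_i\le\tau\text{ for all }i\}$.

We next bound the contribution of $\mathcal G^c$. On $A\cup A^-$ we have $Z^Y>u_{t_k}(z)-Cn^{-9}$ for some $k$ and some $Y\in\{U_k,\hat L_k\}$. Apply Markov's inequality with the tilting parameter $\theta$ of $Z(t_k)$. For each $i$,

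$$\mathbb P\{Z^Y>u_{t_k}(z)-Cn^{-9},\ \mathcal E_i>\tau\}\le Ce^{-z^2/2}\,\mathbb E[e^{\theta Y/\sqrt n};\mathcal E>\tau]\le Ce^{-z^2/2}n^{-11V-20}.$$

Summing over $i$, $k$ and $Y$ gives $\mathbb P\{(A\cup A^-)\setminus\mathcal G\}\le Cn^{-2}e^{-z^2/2}$, which is $O(\Psi(z)/n)$.

Theorem 5 applies to $A^+$ and $A^-$ with $\delta=C\log n/\sqrt n$ and $\Lambda\le C\log n$. Its error is at most the right side of (4.13).

Finally, realize $G$ and the Gaussian counterparts $G^{\hat U_k},G^{\hat L_k}$ through one isonormal process. By (B), Dudley's entropy bound and the Borell–TIS inequality ([1], Chapters 1 and 2), outside an event of probability $e^{-n}$ we have

$$|G(t)-G^{\hat U_k}|+|G(t)-G^{\hat L_k}|\le n^{-8}\qquad\text{for all }k\text{ and }t\in T_k.$$

Lemma 4 absorbs all shifts of order $n^{-8}$, and (4.13) follows. □

4.4. *Brief comment on explicit formulas.* Suppose that the law of $W$ is fixed and that its marginals do not depend on $t$. Then (4.13) becomes

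$$\mathbb P\{\sup_TZ>u\}=\mathbb P\Big\{\sup_TG>\sqrt{2I(u)}\Big\}\Big\{1+O\Big(\frac{u\log^5n}{\sqrt n}\Big)\Big\},\qquad3\le u\le\frac{c\sqrt n}{\log^5n}.\tag{4.14}$$

Every Gaussian tail formula thus has a tilted counterpart.

For example, suppose that $G$ is smooth and satisfies the conditions of [24], Theorem 4.3, with finite critical variance. That theorem states that $\mathbb P\{\sup G>z\}$ differs from the expected EC by $O(e^{-(1+c)z^2/2})$. With $z=\sqrt{2I(u)}$, the $p$-value of $Z$ for large $u$ is therefore

$$\mathcal L_0\Psi(z)+e^{-I(u)}\sum_{k\ge1}\frac{\mathcal L_kH_{k-1}(z)}{(2\pi)^{(k+1)/2}},$$

with relative error $O(un^{-1/2}\log^5n+e^{-cu^2})$. Here $\mathcal L_k$ are the Lipschitz–Killing curvatures induced by $G$, and $H_k$ are the Hermite polynomials. For large $u$ these terms agree with the tilted EC densities of CWTG up to factors $1+O(u/\sqrt n)$. So their approximation holds for the $p$-value itself at $u\sim cn^{1/2-\alpha}$ for every $0<\alpha<1/2$.

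If instead $G$ is stationary on a cube in $\mathbb R^N$, with covariance $1-|t|^a+o(|t|^a)$ near zero and less than one elsewhere, then Pickands' formula [19] gives

$$\mathbb P\{\sup_TZ>u\}\sim\mathcal H_a\,|T|\,(2\pi)^{-1/2}u^{2N/a-1}e^{-I(u)}$$

whenever $u\to\infty$ and $u=o(\sqrt n/\log^5n)$. Here $\mathcal H_a$ is the Pickands constant.

**5. Comparison with the Gaussian approximation: very large search regions.** In practice the significance level is fixed, and the threshold is high because the search region is large. With $M$ roughly independent resolution elements, $z^2\approx2\log M$. The marginal tail then differs from the Gaussian one by a factor of about $\exp\{\mathbb E[W^3]z^3/(6\sqrt n)\}$, so the Gaussian approximation fails once $\log M$ is of order $n^{1/3}$. Tilting the marginals removes this barrier.

THEOREM 8. *Let $T\subset\mathbb R^N$ meet at most $M$ of the cubes $x+[0,1)^N$, $x\in\mathbb Z^N$, and let (B) hold on each cube. Suppose that the restrictions of $W$ to two unions of cubes are independent whenever no cube of one touches a cube of the other. Then for $n\ge3$,*

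$$\sup_{z\ge2}\Big|\mathbb P\{Z(t)\le u_t(z)\text{ for all }t\in T\}-\mathbb P\{\sup_TG\le z\}\Big|\le C\log^5n\,\sqrt{\frac{\log(nM)}n},\tag{5.1}$$

*where $C$ depends only on $B$, $V$ and $N$.*

PROOF. By Dudley's bound, the Borell–TIS inequality and a union bound, there is $z_0=C\sqrt{\log(nM)}$ with $\mathbb P\{\sup_TG>z_0\}\le1/n$. By monotonicity it suffices to treat $2\le z\le z_0$. We may assume that $\epsilon_n=z_0\log^5n/\sqrt n$ is small. Both $Z$ and $G$ inherit the independence property of $W$.

Let $q_x$ and $\tilde q_x$ be the probabilities of an exceedance in cube $x$ for $Z$ and for $G$, and put $\lambda=\sum_x\tilde q_x$. By Theorem 7, $\tilde q_x/2\le q_x\le2\tilde q_x$. Divide the cubes into $2^N$ classes by the parities of the coordinates of $x$. Cubes in one class are mutually independent, so both probabilities in (5.1) are at most $\exp(-\lambda/2^{N+1})$. We may therefore assume that $\lambda\le2^{N+1}\log n$.

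For $h\in\{0,\dots,n-1\}$, delete the cubes having some coordinate congruent to $h$ modulo $n$. Averaging over $h$, we find a choice for which the deleted cubes have $\sum\tilde q_x\le N\lambda/n$. Their deletion changes both probabilities by $O(\log n/n)$.

The remaining cubes form mutually independent blocks of at most $n^N$ cubes. Each block satisfies (B) with $V+N$ in place of $V$. By Theorem 7, the exceedance probabilities of block $\beta$ satisfy $Q_\beta=\tilde Q_\beta\{1+O(\epsilon_n)\}$. Put $Q_\beta^s=sQ_\beta+(1-s)\tilde Q_\beta$ for $0\le s\le1$. Then

$$\Big|\frac d{ds}\prod_\beta(1-Q^s_\beta)\Big|\le C\epsilon_n\sum_\beta Q_\beta^s\prod_{\beta'\ne\beta}(1-Q_{\beta'}^s)\le C\epsilon_n,$$

because the sum is the probability that exactly one of a family of independent events occurs. Integrating over $s$ proves (5.1). □

Thus a Gaussian threshold, applied to the field of saddlepoint scores, has asymptotically the correct familywise error rate whenever $\log M=o(n/\log^{10}n)$.

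REMARK. Without independence, a one-sided statement survives. Partition $T$ into blocks that satisfy (B). By Theorem 7, the familywise error rate is at most $1+O(z\log^5n/\sqrt n)$ times the sum of the Gaussian exceedance probabilities of the blocks, however many blocks there are.

**6. Example: a field indexed by signs.** The factor $z/\sqrt n$ in (4.13) cannot be improved. Already for a single Rademacher sum, the tail probability has jumps of that relative size. The next example shows that the dependence structure produces an error of order $\delta z\log d$, even when the marginals are symmetric and identical.

Let $U$ be standard Normal and $\epsilon_1,\dots,\epsilon_m$ independent random signs. With $\sigma^2=1-m\delta^2$, put

$$Z_s=\sigma U+\delta\sum_{i=1}^ms_i\epsilon_i,\qquad s\in\{-1,1\}^m,$$

so that $d=2^m$. For given $m,\delta,z$, we may replace $U$ by a long enough normalized sum of random signs. Then (4.1) holds, and the quantities below change arbitrarily little.

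PROPOSITION 9. *If $z\to\infty$, $\delta z\to0$ and $m\delta z\to\lambda\in(0,\infty)$, then*

$$\frac{\mathbb P\{\max_sZ_s>u(z)\}}{\mathbb P\{\max_sG_s>z\}}\to\exp\big\{(1-\sqrt{2/\pi})\,\lambda\big\}.$$

PROOF. The marginal cgf is $\theta^2/2+O(m\delta^4\theta^4)$, so $u(z)=z+o(1/z)$. Also $\sigma=1+o(z^{-2})$. We use the facts that $\Psi(z-v/z)/\Psi(z)\to e^v$, and that this ratio is at most $e^{2v}$ for $v\ge0$ and $z\ge1$.

Since $\max_sZ_s=\sigma U+m\delta$, the numerator is asymptotic to $e^\lambda\Psi(z)$. Next, $\max_sG_s$ has the law of $\sigma U+\delta\sum_i|g_i|$. The variable $z\delta\sum_i|g_i|$ tends to $\lambda\sqrt{2/\pi}$ in probability, and its exponential moments of every order stay bounded. So the denominator is asymptotic to $e^{\lambda\sqrt{2/\pi}}\Psi(z)$. □

Theorem 5 therefore cannot hold in general unless $\delta z\log d\to0$. Its error and its range are optimal up to powers of $\log(d/\delta)$.

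**7. Application: smoothed counts and "bubbles."** The statistic of Rabinowitz and Siegmund [21] is a smoothed Poisson process of intensity $n$. It has the form (1.1), where $W$ is a smoothed process of unit intensity. If the kernel is Hölder continuous with compact support, Theorem 8 applies after a change of spatial scale. It gives the distribution of the maximum over regions of nearly exponential volume.

In a bubbles experiment, practitioners usually clamp each mask at height one. CWTG analyzed the unclamped statistic, because clamping destroys smoothness. The clamped statistic is proportional to $\sum_ia_iW_i(t)$. Here the masks $W_i(t)\in[0,1]$ are independent and identically distributed under the null hypothesis. The weight $a_i$ is $1/p_C$ for a correct answer and $-1/p_I$ for an incorrect one, where $p_C,p_I$ are the observed proportions. Conditionally on the answers, the standardized statistic satisfies (4.1) for large $n$, with $d$ the number of pixels and

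$$\delta=\frac1{\sqrt n\,\min_t\operatorname{sd}W(t)}\left(\frac{\max(p_C,p_I)}{\min(p_C,p_I)}\right)^{1/2}.$$

Theorem 5 applies directly. Clamping, edge effects and the discreteness of the grid require no separate treatment.

**8. Discussion and future work.** We have shown that the tail of the maximum of a Central Limit random field separates into two parts. The marginals must be tilted, but the correction for multiplicity is the Gaussian one, for every covariance and almost throughout the range $z=o(\sqrt n)$.

Three limitations should be stated. First, the logarithmic factors are probably not optimal. Theorem 5 has $\Lambda^2\log(1/\delta)$ where Proposition 9 requires only $\log d$, and for $z^2=O(\log d)$ we have not tried to match the sharpest absolute bounds. We conjecture that $\delta(z+\sqrt{\log2d})\log2d$ is the true order. Second, the constants are not explicit, so the theorems give no numerical guarantee at a given sample size. Third, the marginal null distributions are assumed known, as they are for Poisson counts, sign-flip tests and bubbles. The corresponding result for Studentized fields with unknown marginals is not addressed here.

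## REFERENCES

[1] ADLER, R. J. and TAYLOR, J. E. (2007). *Random Fields and Geometry*. Springer, New York.

[2] ARONOW, P. M. and LOPATTO, P. (2026). Optimal central limit theorem for bounded random variables in high dimensions. arXiv:2609.07067.

[3] CHAMANDY, N., WORSLEY, K. J., TAYLOR, J. and GOSSELIN, F. (2008). Tilted Euler characteristic densities for Central Limit random fields, with application to "bubbles." *Ann. Statist.* **36** 2471–2507.

[4] CHAN, H. P. and LAI, T. L. (2006). Maxima of asymptotically Gaussian random fields and moderate deviation approximations to boundary crossing probabilities of sums of random variables with multidimensional indices. *Ann. Probab.* **34** 80–121.

[5] CHEN, L. H. Y., GOLDSTEIN, L. and SHAO, Q.-M. (2011). *Normal Approximation by Stein's Method*. Springer, Heidelberg.

[6] CHERNOZHUKOV, V., CHETVERIKOV, D. and KATO, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Ann. Statist.* **41** 2786–2819.

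[7] CHERNOZHUKOV, V., CHETVERIKOV, D. and KATO, K. (2015). Comparison and anti-concentration bounds for maxima of Gaussian random vectors. *Probab. Theory Related Fields* **162** 47–70.

[8] CHERNOZHUKOV, V., CHETVERIKOV, D., KATO, K. and KOIKE, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

[9] CHERNOZHUKOV, V., CHETVERIKOV, D. and KOIKE, Y. (2023). Nearly optimal central limit theorem and bootstrap approximations in high dimensions. *Ann. Appl. Probab.* **33** 2374–2425.

[10] DE, A., NADIMPALLI, S. and SERVEDIO, R. A. (2024). Gaussian approximation of convex sets by intersections of halfspaces. In *Proc. 65th IEEE Symposium on Foundations of Computer Science*.

[11] DENG, H. and ZHANG, C.-H. (2020). Beyond Gaussian approximation: Bootstrap for maxima of sums of independent random vectors. *Ann. Statist.* **48** 3643–3671.

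[12] GAO, Z. and ZHANG, W. (2026). Cubic-root Gaussian approximation under unrestricted covariance. arXiv:2608.30221.

[13] High-dimensional moderate deviations and Gaussian bootstrap over rectangles (2026). Preprint, arXiv:2612.11551.

[14] KUCHIBHOTLA, A. K., MUKHERJEE, S. and BANERJEE, D. (2021). High-dimensional CLT: Improvements, non-uniform extensions and large deviations. *Bernoulli* **27** 192–217.

[15] KURIKI, S. and MATSUBARA, T. (2023). Asymptotic expansion of the expected Minkowski functional for isotropic central limit random fields. *Adv. in Appl. Probab.* **55**. arXiv:2011.04953.

[16] LOPES, M. E. and MASINI, R. (2026). High-dimensional Gaussian and bootstrap approximation: Near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

[17] LUGANNANI, R. and RICE, S. (1980). Saddle point approximation for the distribution of the sum of independent random variables. *Adv. in Appl. Probab.* **12** 475–490.

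[18] NARDI, Y., SIEGMUND, D. O. and YAKIR, B. (2008). The distribution of maxima of approximately Gaussian random fields. *Ann. Statist.* **36** 1375–1403.

[19] PITERBARG, V. I. (1996). *Asymptotic Methods in the Theory of Gaussian Processes and Fields*. Amer. Math. Soc., Providence, RI.

[20] PRÉKOPA, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34** 335–343.

[21] RABINOWITZ, D. and SIEGMUND, D. (1997). The approximate distribution of the maximum of a smoothed Poisson random field. *Statist. Sinica* **7** 167–180.

[22] SAUMARD, A. (2019). Weighted Poincaré inequalities, concentration inequalities and tail bounds related to Stein kernels in dimension one. *Bernoulli* **25** 3978–4006.

[23] SIEGMUND, D. and YAKIR, B. (2000). Tail probabilities for the null distribution of scanning statistics. *Bernoulli* **6** 191–213.

[24] TAYLOR, J., TAKEMURA, A. and ADLER, R. J. (2005). Validity of the expected Euler characteristic heuristic. *Ann. Probab.* **33** 1362–1396.
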